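\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\Hi}{\mathcal H}
\newcommand{\V}{\mathcal V}
\newcommand{\D}{\mathcal D}
\newcommand{\R}{\mathcal R}
\newcommand{\Er}{\mathcal E}
\newcommand{\Cs}{\mathcal C}
\newcommand{\Lin}{\mathfrak L}
\newcommand{\LT}{\mathrm L_T}
\newcommand{\im}{\mathrm i}
\newcommand{\dn}[1]{[\![#1]\!]}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}

\title{An exact criterion for the trace-class invariance principle for powers of time-varying spectral density operators}
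\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the sequential estimator of the time-varying spectral density operator of a locally stationary Hilbert space-valued process. Van Delft and Dette gave a weak invariance principle in the trace norm for its integer powers under at least six moments. Fractional powers required a reduction to finite rank. We prove the invariance principle for every real power $\theta>0$, under four moments and without truncation. For spectral density operators comparable to a fixed operator with eigenvalues $\lambda_j$, it holds if and only if $\sum_j j^{1/2}\lambda_j^\theta<\infty$ and an explicit bias term is negligible. Neither direction requires Gaussian data. The result covers single frequencies as well as frequency bands, for which we correct the normalization. As an application, we obtain pivotal inference for the untruncated square root distance from stationarity.
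\end{abstract}

\section{Introduction}

Let $\{X_{t,T}\}$ be a locally stationary process in an infinite-dimensional Hilbert space, with spectral density operator $F_{u,\omega}$ at rescaled time $u$ and frequency $\omega$. Many measures of the distance between such a process and a simpler model are built from averages of a function $\phi(F_{u,\omega})$. Van Delft and Dette \cite{vDD} developed pivotal inference for these measures. Their approach rests on a weak invariance principle in the space of trace-class operators \cite[Theorem 3.1]{vDD}.

That theorem requires at least six moments and a summability condition on the coordinates. For independent Gaussian data with covariance eigenvalues $\lambda_j$, the latter reads $\sum_j\lambda_j^{1/2}<\infty$. Moreover, $\phi$ must be analytic near the spectrum and satisfy $\phi'(cz)=h(c)\phi'(z)$. Since the spectrum contains the origin, this leaves, up to constants, only $\phi(z)=z^\theta$ with $\theta\in\mathbb N$. The square root, on which their measure of nonstationarity is based, is treated only for operators of finite rank \cite[Remark 3.3 and Theorem 3.6]{vDD}.

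In this paper we determine when the invariance principle holds for an arbitrary power $\theta>0$. Section~\ref{sec2} introduces the model. Section~\ref{sec3} contains the invariance principle, Theorem~\ref{main}, and its converse, Theorem~\ref{conv}. Section~\ref{sec4} gives the statistical application. Our contribution has three parts.

\begin{enumerate}
\item \textbf{All positive powers in infinite dimension.} The delta method for analytic functions \cite{Cup} does not apply to fractional powers. Neither do the results of \cite{Kol} on trace functionals of Gaussian covariance operators, which require a Lipschitz derivative. We show that the linearization error is controlled by a weighted Hilbert--Schmidt norm, however singular the estimator is. This allows us to work under four moments.

\item \textbf{Necessary and sufficient conditions.} Under our standing assumptions, two conditions decide whether the invariance principle holds. The first is $\sum_jj^{1/2}\lambda_j^\theta<\infty$. For $\theta=1$ and $\lambda_j=j^{-s}$ it means $s>3/2$, whereas \cite{vDD} needs $s>2$. The second compares the rate of convergence with the exact order of the linearization error. For real-valued functionals, and hence for pivotal inference, the second condition alone suffices.

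\item \textbf{The rate on frequency bands.} In \cite{vDD} the same normalization is used for a frequency band and for a single frequency. On a band it is too small, and the limit stated there does not hold (Section~\ref{ex}). We prove the result at the correct rate, which is the one familiar from spectral means \cite{DP,RKP}.
\end{enumerate}

For stationary data, limit theorems for spectral density estimators in the Hilbert--Schmidt norm are given in \cite{vD,vDD22}, and a sufficient condition for the trace-class central limit theorem for covariance operators in \cite{Mas}. Invariance principles for partial sums in Banach spaces can be found in \cite{Cuny,HR}. We use the dependence measure of \cite{Wu} and $m$-dependent approximations as in \cite{LW}. Combining resolvent integrals with the effective dimension is an idea used by Bach \cite{Bach} for kernel entropies, and relative perturbations are central to \cite{JW}. Our block estimates in the trace norm are elementary versions of the row and column estimates of \cite{LPP}. All proofs are given in the appendix.

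\medskip\noindent\textbf{Notation.}
Let $\Hi$ be the complexification of a real separable Hilbert space of infinite dimension. We write $S_r$ for the Schatten classes, $\|\cdot\|_r$ for their norms, $S_\infty$ for the bounded operators, and $\preceq$ for the operator order. Further, $(f\otimes g)v=\ip vg f$, and $\bar S$ is the complex conjugate of an operator $S$. The bounded linear maps between Banach spaces are denoted by $\Lin(\cdot,\cdot)$, and $C_\V=C([0,1],\V)$. For a random element $\xi$ we put $\|\xi\|_{L^p}=(\E\|\xi\|^p)^{1/p}$; for random operators this refers to $\|\cdot\|_2$. Weak convergence is denoted by $\Rightarrow$, and $c,C$ are positive constants that may change from line to line.

\section{Structural assumptions}\label{sec2}

\subsection{Locally stationary processes}

Let $(\epsilon_t)_{t\in\mathbb Z}$ be i.i.d. A \emph{Bernoulli family} is a collection $\xi_t^{(u)}=\mathfrak G(u,\epsilon_t,\epsilon_{t-1},\ldots)$, $u\in[0,1]$, of centered Hilbert space-valued variables in $L^4$. Its dependence is measured by
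\[
\nu(\xi,k)=\sup_u\big\|\xi^{(u)}_0-\E[\xi^{(u)}_0\mid\epsilon_l,\ l\ne-k]\big\|_{L^4},
\qquad \dn\xi^2=\sum_{k\ge0}(k+1)^4\nu(\xi,k)^2 .
\]
The observations $X_{1,T},\ldots,X_{T,T}$ are real elements of $\Hi$. They are locally stationary in the sense that, for a real Bernoulli family $X$,
\begin{equation}\label{ls}
\|X_{t,T}-X_t^{(t/T)}\|_{L^4}\le C/T,\qquad \|X_0^{(u)}-X_0^{(v)}\|_{L^4}\le C|u-v| .
\end{equation}
We put $C_h^{(u)}=\E(X_h^{(u)}\otimes X_0^{(u)})$ and $F_{u,\omega}=(2\pi)^{-1}\sum_hC_h^{(u)}e^{-\im h\omega}$.

Fix $0\le a\le b\le\pi$. Let $\mu$ be Lebesgue measure on $[a,b]$ if $a<b$, and the Dirac measure at $a$ if $a=b$.

\subsection{The square root distance from stationarity}

With respect to the square root metric of \cite{Pig}, the squared distance from $F$ to the time-independent spectral density operators is
\begin{equation}\label{meas}
\mathsf m=\int\Big\{\int_0^1\Tr F_{u,\omega}\,du-\|\Psi_\omega\|_2^2\Big\}\mu(d\omega),
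\qquad \Psi_\omega=\int_0^1F_{u,\omega}^{1/2}\,du ;
\end{equation}
see \cite[Lemma 2.1]{vDD}. Inference in \cite{vDD} concerns a version of $\mathsf m$ restricted to finitely many principal components. We treat $\mathsf m$ itself.

\section{Methodology}\label{sec3}

\subsection{Technical assumptions}

For a Banach space $E$, let $\Cs(E)$ consist of the functions $\Phi:[0,1]\times[a,b]\to E$ for which $\Phi$, $\partial_u\Phi$, $\partial_\omega\Phi$ and $\partial_u\partial_\omega\Phi$ are continuous. The norm $\|\Phi\|_\Cs$ is the sum of their supremum norms. If $a=b$, the derivatives in $\omega$ are omitted.

\begin{assumption}\label{A1}
In addition to \eqref{ls}, the following conditions hold.
\begin{itemize}
\item[(a)] There are an orthonormal basis $(e_j)$ and a summable sequence $\lambda_1\ge\lambda_2\ge\dots>0$ such that $\dn{\ip X{e_j}}^2\le C\lambda_j$.
\item[(b)] $F\in\Cs(S_1)$, and $\sup_u\sum_h|h|^\iota\|C_h^{(u)}\|_1<\infty$ for some $\iota\ge1$.
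\end{itemize}
\end{assumption}

Put $\Lambda=\sum_j\lambda_je_j\otimes e_j$. The estimator uses a lag window $w$, a lag length $B$ (which is $1/b_f$ in \cite{vDD}), and a set $U_M\subset(0,1)$ of $M$ points. To each $u\in U_M$ belongs the block $\{t_u+1,\ldots,t_u+N\}$, where $t_u=\lfloor uT\rfloor-\lfloor N/2\rfloor$. Define
\[
n=\frac NB,\qquad
r_T=\begin{cases}\sqrt{Mn},&a=b,\\ \sqrt{MN},&a<b,\end{cases}
\qquad \beta_T=B^{-\iota}+\frac1N+\frac{N\sqrt B}T .
\]

\begin{assumption}\label{A2}
The window $w$ is real, even, piecewise continuous and supported on $[-1,1]$, and $|w(x)-1|\le C|x|^\iota$. The blocks are disjoint subsets of $\{1,\ldots,T\}$, and the empirical distribution of $U_M$ converges weakly to the uniform distribution. Moreover, $M,B,n\to\infty$ and $r_T\beta_T\to0$.
\end{assumption}

The last assumption is needed only for non-integer powers and for the converse. It replaces the positive definiteness that one needs in order to differentiate a matrix square root.

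\begin{assumption}\label{A3}
The $e_j$ are real, $w$ is a positive definite function, and $\iota\le2$. Furthermore,
\begin{itemize}
\item[(a)] $F=\Lambda^{1/2}G\Lambda^{1/2}$ on $[0,1]\times[a,b]$, where $G\in\Cs(S_\infty)$ and $G\succeq cI$;
\item[(b)] $\sup_u\sum_h(1+|h|)^\iota\|\Lambda^{-1/2}C_h^{(u)}\Lambda^{-1/2}\|_\infty<\infty$;
\item[(c)] the $j$th coordinate of the process satisfies \eqref{ls} with constant $C\lambda_j^{1/2}$.
\end{itemize}
\end{assumption}

By (a), the $j$th eigenvalue of $F_{u,\omega}$ is of exact order $\lambda_j$. No eigenvalue gaps are required, and the eigenfunctions may vary with $(u,\omega)$. For example, let
\[
X_t^{(u)}=\Lambda^{1/2}\sum_{k\ge0}A_k(u)\epsilon_{t-k},\qquad X_{t,T}=X_t^{(t/T)},
\]
where $\epsilon_t$ is a sequence of i.i.d.\ real standardized coordinates with finite fourth moment. All conditions on the process hold if the real operators $A_k(u)$ satisfy $\sum_k(k+1)^2\|A_k\|_{C^1([0,1],S_\infty)}<\infty$ and $\sum_kA_k(u)e^{-\im k\omega}$ is always invertible.

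\subsection{Estimation}

For $\eta=k/N$, $k=0,\ldots,N$, define
\begin{equation}\label{est}
\eta\hat F_{u,\omega}(\eta)=\frac1{2\pi N}\sum_{s,t=1}^kw\Big(\frac{s-t}B\Big)e^{-\im(s-t)\omega}X_{t_u+s,T}\otimes X_{t_u+t,T},
\end{equation}
and interpolate the left-hand side linearly. This is the sequential estimator of \cite{vDD}, with the divisor $\eta N$ in place of $\lfloor\eta N\rfloor$ so that its paths are continuous. It is non-negative definite under Assumption~\ref{A3}. Averages over time and frequency are denoted by
\[
\LT[\Phi]=\frac1M\sum_{u\in U_M}\int\Phi_{u,\omega}\,\mu(d\omega).
\]

\subsection{An example: integrating over a band}\label{ex}

Let $X_{t,T}=\epsilon_te_1$, where the $\epsilon_t$ are real standardized variables, and let $[a,b]=[0,\pi]$. All nonzero lags integrate to zero, so that
\[
\LT[\hat F(1)-F]=\frac1{2MN}\sum_{u\in U_M}\sum_{t=1}^N(\epsilon_{t_u+t}^2-1)\,e_1\otimes e_1 .
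\]
For Gaussian $\epsilon_t$ this is of order $(MN)^{-1/2}$. The normalization in \cite[Theorem 3.1]{vDD} is of order $\sqrt{Mn}$ and therefore gives the limit zero, whereas the limiting covariance stated there is nonzero. This explains the two cases in the definition of $r_T$. The example also shows that four moments are needed for a central limit theorem at rate $r_T$.

\subsection{Weak convergence}

Let $\theta>0$, let $\V$ be a separable Banach space, and let $\Upsilon\in\Cs(\Lin(S_1,\V))$. We consider
\[
\mathbb S_T(\eta)=r_T\,\eta^{q}\,\LT\big[\Upsilon\big(\hat F(\eta)^\theta-F^\theta\big)\big],
\qquad q=\begin{cases}1,&\theta=1,\\ \max(2,\theta),&\theta\ne1.\end{cases}
\]
With the effective dimension $d(\tau)=\sum_j\lambda_j/(\lambda_j+\tau)$, define
\[
\varrho_\theta(n)=\begin{cases}
0,&\theta=1,\\[2pt]
\displaystyle\int_0^\infty\frac{d(\tau)^2}{n+d(\tau)}\,\tau^{\theta-1}d\tau,&0<\theta<2,\ \theta\neq1,\\[8pt]
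1/n,&\theta\ge2.
\end{cases}
\]
The two conditions of our criterion are
\[
\text{(I)}\quad\sum_jj^{1/2}\lambda_j^\theta<\infty,
\qquad\qquad
\text{(II)}\quad r_T\,\varrho_\theta(n)\to0 .
\]
Each implies $\sum_j\lambda_j^\theta<\infty$. For (II) and $\theta<1$, this follows from $\int_0^\infty\tau^{\theta-1}d(\tau)d\tau=C\sum_j\lambda_j^\theta$. Since $j\lambda_j$ is bounded, (I) is automatic for $\theta\ge3/2$.

To describe the limit, let $\D=\D_{u,\omega}$ be the derivative of the $\theta$th power at $F_{u,\omega}$. In an eigenbasis of $F_{u,\omega}$ with eigenvalues $\varphi_j$, it multiplies the $(j,l)$ entry by the divided difference $(\varphi_j^\theta-\varphi_l^\theta)/(\varphi_j-\varphi_l)$. Let $\Pi_K$ be the projection onto the span of $e_1,\ldots,e_K$, and put $\pi_K\Delta=\Pi_K\Delta\Pi_K$. For self-adjoint $S=(S_{u,\omega})$ and $\kappa_w=\int w^2$, set
\[
\Gamma(S)=\begin{cases}
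\displaystyle\kappa_w\int_0^1\big\{\Tr(SFSF)+1_{\{0,\pi\}}(a)\Tr(SF\bar SF)\big\}_{u,a}\,du,&a=b,\\[8pt]
\displaystyle\int_0^1\lim_{N\to\infty}N\Var\Big(\int_a^b\Tr(S_{u,\omega}I^{(u)}_{N,\omega})\,d\omega\Big)du,&a<b.
\end{cases}
\]
Here $I^{(u)}_{N,\omega}=(2\pi N)^{-1}\sum_{s,t=1}^Ne^{-\im(s-t)\omega}X^{(u)}_s\otimes X^{(u)}_t$ is the periodogram. In general, the second expression involves fourth-order cumulants.

\begin{thm}\label{main}
Suppose that Assumptions~\ref{A1} and~\ref{A2} hold, and also Assumption~\ref{A3} if $\theta\notin\mathbb N$. If \textup{(I)} and \textup{(II)} hold, then
\begin{equation}\label{fclt}
\{\mathbb S_T(\eta)\}_{\eta\in[0,1]}\Rightarrow\{\eta^{q-1}\mathbb W(\eta)\}_{\eta\in[0,1]}\quad\text{in }C_\V,
\end{equation}
where $\mathbb W$ is a centered $\V$-valued Brownian motion. If $\V$ is a Hilbert space, \textup{(I)} can be omitted. The convergence is joint for finitely many pairs $(\theta,\Upsilon)$.

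For a bounded linear functional $\ell$ on $\V$, the variance of $\Re\,\ell(\mathbb W(1))$ is $\lim_K\Gamma(S^K)$, where $S^K$ is defined by $\Tr(S^K\Delta)=\Re\,\ell(\Upsilon\D\pi_K\Delta)$ for all self-adjoint $\Delta$.
\end{thm}

Our second main result shows that both conditions are necessary for every process in the class.

\begin{thm}\label{conv}
Suppose that Assumptions~\ref{A1}--\ref{A3} hold, that $\sum_j\lambda_j^\theta<\infty$ (that is, $F^\theta$ is trace class), and that $n=n(T)$ satisfies $n(T+1)=O(n(T))$. Let $\V=S_1$, and let $\Upsilon$ be the identity.
\begin{itemize}
\item[(a)] If \textup{(II)} fails, then $\Tr\mathbb S_T(1)$ does not converge to a centered normal law.
\item[(b)] If \textup{(II)} holds and \textup{(I)} fails, then $\|\mathbb S_T(1)\|_1\to\infty$ in probability.
\end{itemize}
Hence \eqref{fclt} holds if and only if \textup{(I)} and \textup{(II)} hold.
\end{thm}

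\begin{Remark}[Comparison with \cite{vDD}]
Let $a=b$ and $\theta\in\mathbb N$. The dependence conditions of \cite{vDD} give $\sum_j\dn{\ip X{e_j}}<\infty$, and hence Assumption~\ref{A1}(a) and (I) after reordering the basis. Their bandwidth conditions give $MN=o(B^{2\iota+1})$, $MN^3=o(T^2)$ and $M=o(n)$, and hence $r_T\beta_T\to0$ and (II).

We center at the discrete average $\LT[\Upsilon F^\theta]$. It can be replaced by the time integral whenever the quadrature error is $o(1/r_T)$. For midpoints and two bounded derivatives in $u$, it suffices that $r_T=o(M^2)$, which is the remaining bandwidth condition of \cite{vDD}. On a band we require smoothness in $\omega$ as well, and the bias must be negligible at the faster rate.
\end{Remark}

\begin{Remark}[The size of $\varrho_\theta$]\label{size}
Condition (I) implies $\varrho_\theta(n)=o(n^{-1/2})$. At a single frequency, (II) therefore follows from (I) if $M$ grows slowly enough.

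If $\lambda_j\asymp j^{-s}$ with $s>\max(1,1/\theta)$ and $\theta\ne1$, then $\varrho_\theta(n)$ is of order $n^{1-s\theta}$, $n^{-1}\log n$ or $n^{-1}$, according as $s\theta<2$, $s\theta=2$ or $s\theta>2$. For the square root at a single frequency, the criterion thus reads $M=o(n^{s-3})$ if $3<s<4$ and $M=o(n)$ if $s>4$. It cannot be met if $s\le3$.

The criterion concerns the plug-in estimator under the stated assumptions. We do not claim that the undersmoothing condition $r_T\beta_T\to0$ is optimal.
\end{Remark}

\section{Statistical consequences}\label{sec4}

A real-valued limit in \eqref{fclt} has the form $\sigma\eta^{q-1}\mathbb B(\eta)$ with a standard Brownian motion $\mathbb B$, so the self-normalization of \cite{vDD} applies. For the measure \eqref{meas}, define
\[
\hat{\mathsf m}(\eta)=\LT[\Tr\hat F(\eta)]-\int\|\hat\Psi_\omega(\eta)\|_2^2\,\mu(d\omega),
\qquad\hat\Psi_\omega(\eta)=\frac1M\sum_{u\in U_M}\hat F_{u,\omega}(\eta)^{1/2}.
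\]

\begin{thm}\label{appl}
Suppose that Assumptions~\ref{A1}--\ref{A3} hold, that $r_T\varrho_{1/2}(n)\to0$, and that
\begin{equation}\label{quad}
\sup_{\omega\in[a,b]}\Big\|\frac1M\sum_{u\in U_M}F^\theta_{u,\omega}-\int_0^1F^\theta_{u,\omega}du\Big\|_1=o(1/r_T),\qquad\theta\in\{1/2,1\}.
\end{equation}
Then $\{r_T\eta^2(\hat{\mathsf m}(\eta)-\mathsf m)\}\Rightarrow\{\sigma\eta\mathbb B(\eta)\}$ for some $\sigma\ge0$. If $\sigma>0$, then
\[
\frac{\hat{\mathsf m}(1)-\mathsf m}{\big(\int_0^1\eta^4(\hat{\mathsf m}(\eta)-\hat{\mathsf m}(1))^2d\eta\big)^{1/2}}
\Rightarrow\frac{\mathbb B(1)}{\big(\int_0^1\eta^2(\mathbb B(\eta)-\eta\mathbb B(1))^2d\eta\big)^{1/2}} .
\]
\end{thm}

This yields confidence intervals and tests of relevant hypotheses for $\mathsf m$ without a truncation parameter.

\begin{Remark}\label{feas}
Suppose that $a<b$, $\iota=2$, $\lambda_j=O(j^{-4})$, and that $G$ has four continuous derivatives in $u$. Then one may take $N\sim T^{1/2}$, $B\sim T^{1/6}$ and an even $M\sim T^{1/8}$, with $U_M$ consisting of the two-point Gauss nodes in $M/2$ equal subintervals.
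\end{Remark}

\appendix

\section{Preliminaries and inequalities}

An operator is called diagonal if it is bounded and diagonal in the basis $(e_j)$, with non-negative entries. For such $P$ put $|P|=\|P\Lambda^{1/2}\|_2$. Minkowski's inequality and Assumption~\ref{A1} give $\dn{PX}\le C|P|$.

For a Bernoulli family $\xi$, let $\xi_t^{\le m}=\E[\xi_t\mid\epsilon_{t-m},\ldots,\epsilon_t]$ and $\xi^{[l]}=\xi^{\le l}-\xi^{\le l-1}$, where $\xi^{\le-1}=0$. Then $\xi=\sum_{l\ge0}\xi^{[l]}$ in $L^4$. By the Jensen and Cauchy--Schwarz inequalities,
\begin{equation}\label{tail}
\|\xi_t^{[l]}\|_{L^4}\le\nu(\xi,l),\qquad\sum_{l\ge m}(l+1)\nu(\xi,l)\le C(m+1)^{-1/2}\dn\xi .
\end{equation}
For fixed $l$, the $\xi_t^{[l]}$ are reverse martingale differences. The inequalities of Burkholder and Doob therefore give, for scalars $\alpha_t$,
\begin{equation}\label{linmax}
\Big\|\max_k\Big\|\sum_{t=1}^k\alpha_t\xi_t^{(u)}\Big\|\Big\|_{L^4}\le C\|\alpha\|_{\ell^2}\dn\xi .
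\end{equation}

\begin{lemma}\label{max}
Let $\xi,\zeta$ be Bernoulli families. Let $\alpha_{u,h}$ be bounded real-bilinear maps into a Hilbert space, with $\sum_h\|\alpha_{u,h}\|^2\le\bar\alpha^2$ for all $u$. For any $M\ge1$ disjoint blocks, the sums
$Q_k=\sum_{u}\sum_{s,t=1}^k\alpha_{u,s-t}(\xi^{(u)}_{t_u+s},\zeta^{(u)}_{t_u+t})$ satisfy
\[
\Big\|\max_{k\le N}\|Q_k-\E Q_k\|\Big\|_{L^2}\le C\bar\alpha\sqrt{MN}\,\dn\xi\dn\zeta .
\]
The error made by replacing $\xi,\zeta$ with $\xi^{\le m},\zeta^{\le m}$ obeys the same bound with an additional factor $m^{-1/2}$.
\end{lemma}

\begin{proof}
Consider the contribution of $(\xi^{[l]},\zeta^{[l']})$, and put $m=\max(l,l')$ and $\delta=\nu(\xi,l)\nu(\zeta,l')$. By symmetry it suffices to treat $s\ge t$.

For fixed $(u,s)$, the centered sum over $0\le s-t\le m$ has $L^2$-norm at most $\sqrt{m+1}\,\bar\alpha\delta$. These sums are independent when $t_u+s$ runs through a residue class modulo $2m+1$. Order each class by $s$ and apply Doob's inequality. Summing over the classes gives the bound $C(m+1)\sqrt{MN}\bar\alpha\delta$.

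Terms with $s-t>m$ occur only if $m<N$. For fixed $(u,s)$, their first argument is independent of all their second arguments, and the latter are reverse martingale differences. The sum over $t$ is thus centered and has $L^2$-norm at most $\bar\alpha\delta$. Within a block, these sums are martingale differences when $s$ runs through a residue class modulo $m+1$. Number the blocks from left to right. Blocks of equal parity depend on disjoint sets of innovations, so the sum of their martingales is a martingale in $k$. Doob's inequality for each of the $2(m+1)$ classes gives the bound $C\sqrt{(m+1)MN}\bar\alpha\delta$.

Both assertions follow by summing over $l,l'$, using $m+1\le(l+1)(l'+1)$ and \eqref{tail}.
\end{proof}

\begin{lemma}\label{mdep}
Let $\xi_s,\zeta_s$ be centered Hilbert space-valued variables, given by fixed functions of $\epsilon_{s-m},\ldots,\epsilon_s$. For $p\in\{2,4\}$ and scalars $\alpha_{st}$, the $L^p$-norm of $\sum_{s,t}\alpha_{st}(\xi_s\otimes\zeta_t-\E\,\xi_s\otimes\zeta_t)$ is at most
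\[
C_m\Big(\sum_{s,t}|\alpha_{st}|^2\Big)^{1/2}\|\xi_0\|_{L^p}\|\zeta_0\|_{L^p}
+C_m\Big(\sum_{|s-t|\le m}|\alpha_{st}|^2\Big)^{1/2}\max_{|h|\le m}\|\xi_h\otimes\zeta_0\|_{L^p}.
\]
\end{lemma}

\begin{proof}
Use the splitting of the preceding proof and apply Burkholder's inequality in each residue class. The terms with $|s-t|\le m$ give the second summand. For the others, independence and a further application of Burkholder's inequality give
\[
\Big\|\xi_s\otimes\sum_{t<s-m}\bar\alpha_{st}\zeta_t\Big\|_{L^p}\le C_m\Big(\sum_t|\alpha_{st}|^2\Big)^{1/2}\|\xi_0\|_{L^p}\|\zeta_0\|_{L^p}.\qedhere
\]
\end{proof}

Let $\tilde F_{u,\omega}$ be the estimator \eqref{est} computed from the stationary process $X^{(u)}$. Define $Z$ and $\Er$ by
\[
Z(\eta)=\eta\big(\tilde F(\eta)-\E\tilde F(\eta)\big),\qquad\eta\big(\hat F(\eta)-F\big)=Z(\eta)+\Er(\eta).
\]

\begin{lemma}\label{err}
Let $P=I$, or let Assumption~\ref{A3} hold and $P$ be diagonal. Uniformly in $u\in U_M$ and $\omega\in[-\pi,\pi]$,
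\[
\Big\|\sup_\eta\big(\|PZP\|_2+|\Tr PZP|\big)\Big\|_{L^2}\le\frac{C|P|^2}{\sqrt n},
\qquad\Big\|\sup_\eta\|P\Er P\|_1\Big\|_{L^2}\le C\beta_T|P|^2 .
\]
\end{lemma}

\begin{proof}
The first bound is Lemma~\ref{max} for one block. On the block of $u$ we have $\|P(X_{t,T}-X_t^{(u)})\|_{L^4}\le C|P|N/T$. Expand $\eta P(\hat F-\tilde F)P$ bilinearly and use $\|f\otimes g\|_1=\|f\|\|g\|$. By \eqref{linmax}, the terms with one such difference contribute $C|P|^2\sqrt BN/T$. The term with two differences contributes $C|P|^2B(N/T)^2$. Finally, for $\eta=k/N$,
\[
\eta(\E\tilde F(\eta)-F)=\frac1{2\pi N}\sum_h\big\{(k-|h|)_+w(h/B)-k\big\}C_h^{(u)}e^{-\im h\omega}.
\]
The expression in braces is bounded by $C(|h|+N|h|^\iota B^{-\iota})$. Now use Assumption~\ref{A1}(b), or $\|PC_hP\|_1\le|P|^2\|\Lambda^{-1/2}C_h\Lambda^{-1/2}\|_\infty$ and Assumption~\ref{A3}(b).
\end{proof}

Note that $\beta_T=o(n^{-1/2})$. Hence $\Er$ also satisfies the first bound of the lemma.

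\section{Proof of Theorem \ref{main}}

We write $\hat F^\theta-F^\theta=\D(\hat F-F)+\R$ and treat the linear term first.

\subsection{Linear functionals}

Suppose that $\Phi\in\Cs(\Lin(S_2,\V))$, or that $\V$ is a Hilbert space and $\Phi\in\Cs(\Lin(S_1,\V))$. Then, for diagonal $P,P'$,
\begin{equation}\label{transfer}
\Big\|\sup_\eta\big\|r_T\LT[\Phi(PZ(\eta)P')]\big\|_\V\Big\|_{L^2}\le C\|\Phi\|_\Cs|P||P'| .
\end{equation}
Indeed, by the fundamental theorem of calculus, $\Phi$ is a superposition of functions $1\{u\ge u_0,\,\omega\ge\omega_0\}\Phi_0$ with constant operators $\Phi_0$ of total norm at most $C\|\Phi\|_\Cs$. To each of these apply Lemma~\ref{max}, with values in $S_2$ in the first case and in $\V$ in the second. The scalar coefficients have $\ell^2$-norm $O(\sqrt B)$ if $a=b$ and, by Parseval's identity, $O(1)$ if $a<b$. In both cases this is $O(\sqrt{MN}/r_T)$.

We repeatedly use the following consequence of \cite[Theorem 3.2]{Bil} and the completeness of the Prokhorov metric. If a sequence in $C_\V$ can be approximated in $L^2$, uniformly in $T$, by sequences that converge to Brownian motions, then it converges to the weak limit of those Brownian motions. This limit is again a Brownian motion.

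\begin{lemma}\label{fin}
If $\Phi\in\Cs(\Lin(S_1,\V))$ and $\Phi=\Phi\pi_K$, then $r_T\LT[\Phi Z]$ converges in $C_\V$ to a centered Brownian motion. If $\Phi=\Tr(S\,\cdot)$ with $S$ self-adjoint, the variances at $\eta=1$ converge to that of the limit, which is $\Gamma(S)$. Moreover, for fixed $\omega\in[0,\pi]$ and uniformly in $u\in U_M$ and $v,v'\in\Hi$,
\begin{equation}\label{varlow}
n\,\E|\ip{Z_{u,\omega}(1)v'}v|^2\ge\kappa_w\ip{F_{u,\omega}v}v\ip{F_{u,\omega}v'}{v'}-o(1)\dn{\ip Xv}^2\dn{\ip X{v'}}^2 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{transfer}, we may replace $\Phi$ by a polynomial in $(u,\omega)$. By Lemma~\ref{max}, we may replace the first $K$ coordinates of $X$ by their $m$-dependent versions. These are continuous maps from $[0,1]$ to $L^4$. They can thus be approximated uniformly, and hence in $\dn\cdot$, by piecewise linear maps whose values are bounded centered functions of $m+1$ innovations.

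It therefore suffices to prove joint convergence of finitely many scalar processes, given at $\eta=k/N$ by
\[
\frac{r_T}{MN}\sum_{u\in U_M}g(u)Q_{u,k},\qquad
Q_{u,k}=\sum_{s,t=1}^k\alpha_{s-t}\big(\xi_{t_u+s}\zeta_{t_u+t}-\E\,\xi_s\zeta_t\big).
\]
Here $g$ is continuous, $\xi$ and $\zeta$ are bounded sequences as in Lemma~\ref{mdep}, and $\alpha_h=(2\pi)^{-1}w(h/B)\int\omega^je^{-\im h\omega}\mu(d\omega)$ for some $j\ge0$, with $j=0$ if $a=b$. Complex conjugates of such processes have the same form.

By Lemma~\ref{mdep}, the increments have $L^4$-norm at most $C|\eta-\eta'|^{1/2}$. This gives tightness. By the same lemma, deleting the first $m$ observations of every block causes an error $O(N^{-1/2})$ at each $\eta$. The blocks are then independent, and each contributes a term of $L^4$-norm $O(M^{-1/2})$. Lyapunov's condition follows.

It remains to compute the covariances. Let $Q'$ be built from $\alpha',\xi',\zeta'$, and put $\gamma_{\xi\zeta}(j)=\E\,\xi_j\zeta_0$. The product formula for fourth moments gives
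\[
N^{-1}\E\,Q_{u,k}Q'_{u,k'}=\frac{k\wedge k'}N\,\Sigma(\alpha,\alpha')+O\big(\|\alpha\|_{\ell^2}\|\alpha'\|_{\ell^2}/n\big),
\]
because every configuration of lags that contributes occurs $k\wedge k'+O(B)$ times. Here
\begin{align*}
\Sigma(\alpha,\alpha')={}&\sum_{j,l,h}\alpha_h\big\{\gamma_{\xi\zeta'}(j)\gamma_{\zeta\xi'}(l)\alpha'_{j-l-h}+\gamma_{\xi\xi'}(j)\gamma_{\zeta\zeta'}(l)\alpha'_{h-j+l}\big\}\\
&+\sum_{h,h',l}\alpha_h\alpha'_{h'}\operatorname{cum}(\xi_h,\zeta_0,\xi'_{l+h'},\zeta'_l),
\end{align*}
and only finitely many covariances and cumulants are nonzero.

If $a<b$, the coefficients converge in $\ell^2$ to those of the integrated periodogram, and $\Sigma$ is continuous on $\ell^2\times\ell^2$. By Lemma~\ref{max}, the integrated periodogram has the same limiting covariances. If $a=b=\omega$, Riemann sums and the Riemann--Lebesgue lemma give
\[
B^{-1}\Sigma(\alpha,\alpha')\to\kappa_w\big\{f_{\xi\zeta'}f_{\xi'\zeta}+1_{\{0,\pi\}}(\omega)f_{\xi\xi'}f_{\zeta\zeta'}\big\},
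\qquad f_{\xi\zeta}=\frac1{2\pi}\sum_j\gamma_{\xi\zeta}(j)e^{-\im j\omega}.
\]
Averaging over $U_M$ yields the Brownian limit and the formula for $\Gamma$. These pass through the approximations, which were uniform in $L^2$.

The last computation is uniform over $m$-dependent sequences with $L^4$-norm at most one. By Lemma~\ref{max} and \eqref{tail}, it is therefore uniform over sequences with $\dn\cdot\le1$. Take $\xi=\ip Xv$, $\zeta=\ip{v'}X$, $\xi'=\bar\zeta$ and $\zeta'=\bar\xi$. The second term in braces is then non-negative, and \eqref{varlow} follows.
\end{proof}

\subsection{The derivative of a power}

Under Assumption~\ref{A3}, put for $\tau>0$
\[
W_\tau=(\Lambda+\tau)^{-1/2},\qquad U_\tau=\tau^{1/2}W_\tau,\qquad V_\tau=\Lambda^{1/2}W_\tau .
\]
Then $U_\tau^2+V_\tau^2=I$ and $|W_\tau|^2=\|V_\tau\|_2^2=d(\tau)$. Since $cI\preceq G\preceq CI$, the operators
\[
A_\tau=(U_\tau^2+V_\tau GV_\tau)^{-1},\qquad H_\tau=(V_\tau^2+U_\tau G^{-1}U_\tau)^{-1}
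\]
are bounded in $\Cs(S_\infty)$, uniformly in $\tau$. Direct calculation gives
\begin{equation}\label{res}
(F+\tau)^{-1}=W_\tau A_\tau W_\tau,\qquad
J_\tau:=F(F+\tau)^{-1}=\Lambda^{1/2}(\Lambda+\tau G^{-1})^{-1}\Lambda^{1/2}=V_\tau H_\tau V_\tau .
\end{equation}
Thus $J_\tau$ has norm at most $C/(1+\tau)$ in $\Cs(S_\infty)$, and at most $Cd(\tau)$ in $\Cs(S_1)$.

Put $c_\theta=|\sin\pi\theta|/\pi$. We have
\begin{equation}\label{pow}
z^\theta=c_\theta\int_0^\infty\frac{z\,\tau^{\theta-1}}{z+\tau}d\tau\quad(\theta<1),\qquad
z^\theta=c_\theta\int_0^\infty\frac{z^2\tau^{\theta-2}}{z+\tau}d\tau\quad(1<\theta<2).
\end{equation}
In particular, $F^\theta\in\Cs(S_\infty)$ for all $\theta>0$, and $F^\theta\in\Cs(S_1)$ if $\sum_j\lambda_j^\theta<\infty$. Taking divided differences, we obtain
\begin{align}
\D\Delta&=c_\theta\int_0^\infty\tau^{\theta-1}U_\tau A_\tau(W_\tau\Delta W_\tau)A_\tau U_\tau\,d\tau,&&\theta<1,\label{D1}\\
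\D\Delta&=c_\theta\int_0^\infty\tau^{\theta-2}\big\{J_\tau\Delta+(I-J_\tau)\Delta J_\tau\big\}d\tau,&&1<\theta<2,\label{D2}\\
\D\Delta&=F\,\D^{(\theta-1)}\Delta+\Delta F^{\theta-1},&&\theta\ge2,\label{D3}
\end{align}
where $\D^{(\theta-1)}$ is the derivative for the exponent $\theta-1$. For integer $\theta$ only \eqref{D3} is used, and Assumption~\ref{A3} is not needed.

For $r\in\{1,2\}$, an \emph{$r$-factorization} of $\D$ is a representation
\[
\D\Delta=\int\Phi^z(P_z\Delta P_z')\,dz\qquad\text{with finite cost}\qquad\int\|\Phi^z\|_\Cs|P_z||P_z'|\,dz .
\]
Here $z$ ranges over a $\sigma$-finite measure space, $P_z$ and $P_z'$ are diagonal, and $\Phi^z\in\Cs(\Lin(S_r,S_1))$. Finiteness of the cost makes the integral converge absolutely for $\Delta=\pi_K\Delta$, and almost surely for $\Delta=Z_{u,\omega}(\eta)$.

\begin{lemma}\label{fact}
If $\sum_j\lambda_j^\theta<\infty$, then $\D$ has a $1$-factorization. If \textup{(I)} holds, it has a $2$-factorization.
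\end{lemma}

\begin{proof}
For $\theta\ge1$ we have $\D\in\Cs(\Lin(S_r,S_r))$ for $r=1,2$. This gives a $1$-factorization with $P=P'=I$. For $\theta<1$, formula \eqref{D1} is a $1$-factorization with $P_\tau=P_\tau'=W_\tau$ and cost at most $C\sum_j\lambda_j^\theta$.

Now assume (I). Let $P_k$ be the projection onto the span of $\{e_j:2^k\le j<2^{k+1}\}$. We use the inequality $\|Y\|_1\le(\operatorname{rank}Y)^{1/2}\|Y\|_2$.

\emph{The case $\theta\le1$.} For diagonal $P$, write $P\Delta P=\sum_{k,l}P_kP\Delta PP_l$. The map $Y\mapsto P_kYP_l$ from $S_2$ to $S_1$ has norm at most $2^{(k\wedge l)/2}=2^{-|k-l|/4}2^{k/4}2^{l/4}$. The resulting cost is
\[
\sum_{k,l}2^{(k\wedge l)/2}|P_kP||P_lP|\le C\sum_k2^{k/2}|P_kP|^2\le C\sum_jj^{1/2}\lambda_j\|Pe_j\|^2 .
\]
For $\theta=1$ take $P=I$. For $\theta<1$ insert this decomposition, with $P=W_\tau$, in \eqref{D1}. By \eqref{pow}, the cost is at most $C\sum_jj^{1/2}\lambda_j^\theta$.

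\emph{The case $1<\theta<2$.} It suffices to treat the term $J_\tau\Delta$ in \eqref{D2}. The other term is its mirror image, multiplied by a factor that is bounded in $\Cs(S_\infty)$. Write
\[
J_\tau\Delta=\sum_{k,l}(P_kV_\tau H_\tau P_l)(P_lV_\tau\Delta).
\]
Put $\bar\lambda_k=\lambda_{2^k}$ and $v_k^2=\bar\lambda_k/(\bar\lambda_k+\tau)$. The first factor and its derivatives have rank at most $2^{k\wedge l}$ and norm at most $Cv_k$. Moreover, $|P_lV_\tau|\le v_l(2^l\bar\lambda_l)^{1/2}$. By the Cauchy--Schwarz inequality,
\[
\int_0^\infty\tau^{\theta-2}v_kv_l\,d\tau\le C(\bar\lambda_k\bar\lambda_l)^{(\theta-1)/2}.
\]

If $\theta\ge3/2$, put $y_k=2^k\bar\lambda_k$, which is summable. The cost is at most
$C\sum_{k,l}2^{-|k-l|/4}y_k^{1/4}y_l^{3/4}\le C\sum_ky_k$.

If $\theta<3/2$, we also split $\Delta=\sum_m\Delta P_m$. Put $x_k=2^{3k/2}\bar\lambda_k^\theta$, which is summable by (I). The cost is at most
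\[
C\sum_{k,l,m}2^{(k\wedge l\wedge m)/2}\,2^{-\frac{3(\theta-1)}{4\theta}k-\frac14l-\frac{3-2\theta}{4\theta}m}\;x_k^{\frac{\theta-1}{2\theta}}x_l^{\frac12}x_m^{\frac1{2\theta}}.
\]
The coefficients of $-k$, $-l$ and $-m$ are positive and sum to $1/2$. The powers of two therefore decay geometrically in $\max(k,l,m)-\min(k,l,m)$. The exponents of $x_k,x_l,x_m$ sum to one, so the cost is at most $C\sum_kx_k$.

\emph{The case $\theta\ge2$.} Here \eqref{D3} shows that $\D\in\Cs(\Lin(S_2,S_1))$.
\end{proof}

\begin{proposition}\label{lin}
Suppose that \textup{(I)} holds, or that $\V$ is a Hilbert space and $\sum_j\lambda_j^\theta<\infty$. Then $\{r_T\eta\LT[\Upsilon\D(\hat F(\eta)-F)]\}\Rightarrow\mathbb W$ in $C_\V$, with $\mathbb W$ as in Theorem~\ref{main}. The convergence is joint for finitely many $(\theta,\Upsilon)$.
\end{proposition}

\begin{proof}
By the $1$-factorization and Lemma~\ref{err}, the contribution of $\Er$ is $O_P(r_T\beta_T)=o_P(1)$. For the contribution of $Z$, use the $2$-factorization in the first case and the $1$-factorization in the second. Since $Z-\pi_KZ=(I-\Pi_K)Z+\Pi_KZ(I-\Pi_K)$, inequality \eqref{transfer} bounds the error made by replacing $Z$ with $\pi_KZ$ by
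\[
C\int\|\Phi^z\|_\Cs\big\{|P_z(I-\Pi_K)||P_z'|+|P_z||P_z'(I-\Pi_K)|\big\}dz .
\]
This does not depend on $T$ and tends to zero as $K\to\infty$, by dominated convergence. As $\|P\Pi_K\|_\infty\le\lambda_K^{-1/2}|P|$, we have $\Upsilon\D\pi_K\in\Cs(\Lin(S_1,\V))$. Lemma~\ref{fin}, applied in a product space for joint convergence, completes the proof.
\end{proof}

\subsection{The remainder}

Theorem~\ref{main} follows from Proposition~\ref{lin} and the next lemma.

\begin{lemma}\label{rem}
If \textup{(II)} holds, then $r_T\sup_\eta\eta^q\LT[\|\R(\eta)\|_1]\to0$ in probability.
\end{lemma}

\begin{proof}
For $\theta=1$ we have $\R=0$. In the other cases put $\Delta=\hat F(\eta)-F$.

\emph{The case $\theta<2$.} By \eqref{pow},
\begin{equation}\label{Rint}
\R=-\frac{\sin\pi\theta}\pi\int_0^\infty\tau^{\theta-1}R_\tau\,d\tau,
\end{equation}
where
\begin{align}
R_\tau&=F(F+\tau)^{-1}-\hat F(\hat F+\tau)^{-1}+\tau(F+\tau)^{-1}\Delta(F+\tau)^{-1}\label{R1}\\
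&=\tau(F+\tau)^{-1}\Delta(\hat F+\tau)^{-1}\Delta(F+\tau)^{-1}\succeq0.\nonumber
\end{align}
Put $\Xi_\tau=(F+\tau)^{-1/2}\Delta(F+\tau)^{-1/2}$. Because $\hat F\succeq0$, we have $\tau(F+\tau)^{-1}\preceq I+\Xi_\tau$. Hence
\[
\Tr R_\tau=\Tr\big\{\tau(F+\tau)^{-1}\Xi_\tau^2(I+\Xi_\tau)^{-1}\big\}\le\Tr\Xi_\tau^2\le C\|W_\tau\Delta W_\tau\|_2^2 .
\]
Dropping the negative terms in \eqref{R1} gives the second bound
\[
\Tr R_\tau\le\Tr\{(F+\hat F)(F+\tau)^{-1}\}\le C\Tr\{W_\tau(2F+\Delta)W_\tau\}.
\]
Since $\eta\Delta=Z+\Er$, Lemma~\ref{err} yields
\[
\E\sup_\eta\eta^2\Tr R_\tau\le C\min\{d(\tau)^2/n,\,d(\tau)\}\le C\frac{d(\tau)^2}{n+d(\tau)}.
\]
Thus $\E\sup_\eta\eta^2\|\R\|_1\le C\varrho_\theta(n)$, uniformly in $(u,\omega)$.

\emph{The case $\theta\ge2$.} By homogeneity, $\eta^\theta\R$ is the remainder for the pair $(\eta\hat F,\eta F)$. If both operators have norm at most $K$, then
\begin{equation}\label{R2}
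\eta^\theta\|\R\|_1\le C_K\|\eta\Delta\|_2^2 .
\end{equation}
For integer $\theta$ this follows by expanding the power. Otherwise, Cauchy's formula on the boundary of $\{|\arg z|\le\pi/4,\ |z|\le2K\}$ gives
\[
\eta^\theta\R=\frac1{2\pi\im}\oint z^\theta(z-\eta F)^{-1}\eta\Delta\,(z-\eta\hat F)^{-1}\eta\Delta\,(z-\eta F)^{-1}dz .
\]
On this contour the resolvents have norm at most $C/|z|$, and $|z|^{\theta-3}$ is integrable. This proves \eqref{R2}. By Lemma~\ref{err}, the supremum over $\eta$ of its right-hand side has expectation $O(1/n)$.

It remains to show that a fixed $K$ works for all $(u,\omega,\eta)$ with probability tending to one. The function $\omega\mapsto\eta(\hat F-\E\tilde F)$ is a trigonometric polynomial of degree at most $B$. The supremum of its squared $S_2$-norm is therefore at most $2B+1$ times the mean over $[-\pi,\pi]$. Using this when $a<b$, we obtain in both cases
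\[
\E\sum_{u\in U_M}\sup_{\omega\in[a,b]}\sup_\eta\|\eta(\hat F-\E\tilde F)\|_2^2\le C(r_T/n)^2\to0 .
\]
Since $\eta\E\tilde F$ is uniformly bounded, the proof is complete.
\end{proof}

\section{Proof of Theorem \ref{conv}}

In this section $\eta=1$ and $\Delta=\hat F-F$. Put $\psi(x)=\min(x^2,|x|)$ and $\chi_\kappa(x)=\max(-\kappa,\min(x,\kappa))$. For self-adjoint $Y,Y'\in S_2$, expansion in the eigenbases gives
\begin{equation}\label{clip}
\|\chi_\kappa(Y)-\chi_\kappa(Y')\|_2\le\|Y-Y'\|_2,\qquad\|Y-\chi_\kappa(Y)\|_2\le\|Y\|_4^2/\kappa .
\end{equation}
For independent centered self-adjoint $Y_k$, expanding the fourth power and using $\Tr(Y_kY_lY_kY_l)\le\Tr(Y_k^2Y_l^2)$ gives
\begin{equation}\label{four}
\E\Big\|\sum_kY_k\Big\|_4^4\le3\Tr\Big(\sum_k\E Y_k^2\Big)^2+\sum_k\E\|Y_k\|_2^4 .
\end{equation}
In the same way, Wick's formula gives $\E\|Y\|_4^4\le3\Tr(\E Y^2)^2$ for a centered Gaussian self-adjoint matrix $Y$.

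\subsection{Necessity of (II)}

\begin{lemma}\label{low}
There is $c>0$ such that the following holds for every $\omega\in[a,b]$, all $T\ge T_0(\omega)$ and all $u\in U_M$. Let $(P,d)=(W_\tau,d(\tau))$ with $\tau>0$, or $(P,d)=(f\otimes f,1)$ with $f$ a leading unit eigenvector of $F_{u,\omega}$. Then
\[
\mathbb P\Big(\Tr\psi(P\Delta_{u,\omega}P)\ge\frac{c\,d^2}{n+d}\Big)\ge c .
\]
\end{lemma}

\begin{proof}
Put $x=PX^{(u)}$ and $\delta=d/\sqrt n$. Then $\dn x\le C\sqrt d$ and $\E\,x_0\otimes x_0\preceq CI$. By \eqref{varlow}, applied to all pairs of basis vectors or to $v=v'=f$, there is $c_0>0$ such that $\|PZP\|_{L^2}\ge4c_0\delta$ for $T\ge T_0(\omega)$.

\emph{Truncation.} Let $y_s$ be the centered version of $x_s^{\le m}1\{\|x_s^{\le m}\|\le L\sqrt d\}$. Then
\[
\|y_s\|\le2L\sqrt d,\quad\|y_s\|_{L^4}\le C\sqrt d,\quad\E\,y_s\otimes y_s\preceq CI,\quad\|x_s^{\le m}-y_s\|_{L^2}\le C\sqrt d/L .
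\]
Let $Y$ be the centered estimator \eqref{est} computed from $y$. Lemmas~\ref{max} and~\ref{mdep} give
\[
\|PZP-Y\|_{L^2}\le\big(Cm^{-1/2}+C_mL^{-1}+C_mB^{-1/2}\big)\delta ,
\]
and $\|P\Er P\|_{L^2}=o(\delta)$ by Lemma~\ref{err}. Fix first $m$ and then $L$ such that, for large $T$,
\[
\|Y\|_{L^2}\ge3c_0\delta,\qquad\|P\Delta P-Y\|_{L^2}\le c_0\delta .
\]
From now on, constants may depend on $m$ and $L$. By Lemma~\ref{mdep}, $\|Y\|_{L^4}\le C\delta$.

\emph{The fourth Schatten moment.} Write $Y=\sum_kY_k$, where $Y_k$ collects the terms for which $\max(s,t)$ lies in the $k$th interval of length $\lceil B\rceil$. There are at most $n+1$ summands. Once $B\ge m$, they are independent along each residue class modulo $3$. Lemma~\ref{mdep} gives $\E\|Y_k\|_2^4\le Cd^4/n^4$. Applied to $y$ and $\ip yv$, it also gives $\E\|Y_kv\|^2\le Cd/n^2$ for unit vectors $v$. Thus $\sum_k\E Y_k^2$ has norm at most $Cd/n$ and trace at most $Cd^2/n$. By \eqref{four},
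\[
\E\|Y\|_4^4\le C(d^3/n^2+d^4/n^3)\le C(1+d/n)^2\delta^2 .
\]

\emph{Conclusion.} Take $\kappa=K(1+d/n)$ with a constant $K\ge1$ so large that $\|Y-\chi_\kappa(Y)\|_{L^2}\le c_0\delta$; this is possible by \eqref{clip}. Put $\zeta=\min\{\|\chi_\kappa(P\Delta P)\|_2,\|Y\|_2\}$. Again by \eqref{clip},
\[
\zeta\ge\|Y\|_2-\|Y-\chi_\kappa(Y)\|_2-\|P\Delta P-Y\|_2 .
\]
Hence $\|\zeta\|_{L^2}\ge c_0\delta$, while $\|\zeta\|_{L^4}\le C\delta$. The Paley--Zygmund inequality gives $\mathbb P(\zeta\ge c_0\delta/2)\ge c$. Since $\psi\ge\chi_\kappa^2/\kappa$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{conv}(a)]
Since (II) fails, $\theta\ne1$. We first show that $\Tr\R$ has a fixed sign and that, for large $T$,
\begin{equation}\label{biaslow}
\mathbb P\big(\LT[|\Tr\R|]\ge c\varrho_\theta(n)\big)\ge c .
\end{equation}

Let $\theta<2$ and put $g(\tau)=\Tr\{\Xi_\tau-\log(I+\Xi_\tau)\}$. We have $\det(I+\Xi_\tau)=\det(I+\hat F/\tau)/\det(I+F/\tau)$. Differentiation and \eqref{R1} therefore give $-\tau g'(\tau)=\Tr R_\tau$. As $g(\infty)=0$, formula \eqref{Rint} and Tonelli's theorem yield
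\[
|\Tr\R|=\theta c_\theta\int_0^\infty\tau^{\theta-1}g(\tau)\,d\tau\ge c\int_0^\infty\tau^{\theta-1}\Tr\psi(W_\tau\Delta W_\tau)\,d\tau .
\]
For the inequality, note that $x-\log(1+x)\ge c\psi(x)$, and that the singular values of $W_\tau\Delta W_\tau$ are at most $C$ times those of $\Xi_\tau$.

Let $\theta\ge2$. Taylor's formula gives $x^\theta-y^\theta-\theta y^{\theta-1}(x-y)\ge y^{\theta-2}(x-y)^2$ for $x,y\ge0$. Expanding in the eigenbases of $\hat F$ and $F$, we get
\[
\Tr\R\ge\Tr(F^{\theta-2}\Delta^2)\ge c\,\psi(\ip{\Delta f}f),
\]
with $f$ as in Lemma~\ref{low}.

For large $T$, the set $\{\omega:T_0(\omega)\le T\}$ carries at least half of the mass of $\mu$. Weight $(u,\omega)$ as in $\LT$ and, if $\theta<2$, weight $\tau$ by the integrand of $\varrho_\theta(n)$. The fraction of the total weight on which the event of Lemma~\ref{low} occurs lies in $[0,1]$ and has expectation at least $c/2$. It is thus at least $c/4$ with probability at least $c/4$. This proves \eqref{biaslow}.

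Now write $\Tr\mathbb S_T(1)=\xi_T\pm\zeta_T$, where $\zeta_T=r_T\LT[|\Tr\R|]$ and the sign depends only on $\theta$. By Proposition~\ref{lin}, $\xi_T$ converges to a centered normal law. If $\Tr\mathbb S_T(1)$ also converged to such a law, then
\[
\E|\arctan(\xi_T\pm\zeta_T)-\arctan\xi_T|=|\E\arctan(\xi_T\pm\zeta_T)-\E\arctan\xi_T|\to0 .
\]
As $(\xi_T)$ is tight, this forces $\zeta_T\to0$ in probability. Then \eqref{biaslow} implies (II), a contradiction.
\end{proof}

\subsection{Necessity of (I)}

\begin{proof}[Proof of Theorem~\ref{conv}(b)]
Since (I) fails, $\theta<3/2$. We first exclude the case $a<b$, $\theta\ne1$. There, $r_T=o(B^2)$ and $r_T^2=MnB$ imply $n^{2/3}=o(r_T)$. For $j\ge n$ and $\tau\le\lambda_j$ we have $d(\tau)\ge n/2$, so that $\varrho_\theta(n)\ge cn\lambda_j^\theta$. Given a large $j$, take the last $T$ with $n(T)\le j$. Then $n(T)\ge cj$, and (II) gives $\lambda_j^\theta=o(j^{-5/3})$. This would imply (I).

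In the remaining cases, Theorem~\ref{main} with $\V=S_2$ gives $\mathbb S_T(1)\Rightarrow\mathbb W:=\mathbb W(1)$ in $S_2$. The trace norm is lower semicontinuous on $S_2$, so it suffices to show that $\|\mathbb W\|_1=\infty$ almost surely. A measurable extended seminorm of a centered Gaussian vector is either integrable or almost surely infinite, by the zero--one law and Fernique's theorem \cite{Bog}. We therefore only need $\E\|\mathbb W\|_1=\infty$.

Let $Q_k$ be the spectral projection of $\Lambda$ for $(2^{-k-1},2^{-k}]$, and let $d_k$ be its rank. We claim that, for some $d_0$,
\begin{equation}\label{block}
\E\|Q_k\mathbb WQ_k\|_1\ge c\,2^{-k\theta}d_k^{3/2}\qquad\text{whenever }d_k\ge d_0 .
\end{equation}
This suffices. Indeed, $\|\mathbb W\|_1\ge\sum_k\|Q_k\mathbb WQ_k\|_1$, and Young's convolution inequality gives
\[
\infty=\sum_jj^{1/2}\lambda_j^\theta\le\sum_k2^{-k\theta}\Big(\sum_{l\le k}d_l\Big)^{3/2}\le C\sum_k2^{-k\theta}d_k^{3/2},
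\]
where the terms with $d_k<d_0$ have a finite sum.

\emph{Proof of \eqref{block} for $a=b$.} Let $S=Q_kSQ_k$ be real symmetric with $\|S\|_2=1$. For fixed $u$, let $(\varphi_j,f_j)$ be the eigenpairs of $F_{u,a}$. Give the point $(\varphi_j,\varphi_l)$ the mass $|\ip{Sf_j}{f_l}|^2$. This defines a symmetric probability measure $\mathsf p$. From $c\Lambda\preceq F\preceq C\Lambda$ we get $\int x\,d\mathsf p\le C2^{-k}$ and $\int x^{-1}d\mathsf p\le C2^k$. By Markov's inequality, $\mathsf p$ has mass at least $1/2$ on a square $[c2^{-k},C2^{-k}]^2$. Therefore
\[
\Tr\{(\D S)F(\D S)F\}=\int xy\Big(\frac{x^\theta-y^\theta}{x-y}\Big)^2d\mathsf p\ge c\,4^{-k\theta}.
\]
Since $\Tr(S\,\D\Delta)=\Tr((\D S)\Delta)$, the variance of $\Tr(S\mathbb W)$ is $\Gamma(\D S)$. If $a\in\{0,\pi\}$, the two terms in $\Gamma$ agree, because $F$ and $\D S$ are real. In all cases, $\Var\Tr(S\mathbb W)\ge c4^{-k\theta}$.

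The entrywise real part of $Q_k\mathbb WQ_k$ thus has the law of $c2^{-k\theta}Y$ plus an independent centered Gaussian matrix. Here $Y$ is standard Gaussian in the space of real symmetric $d_k\times d_k$ matrices. We have $\E\|Y\|_2^2\ge d_k^2/2$ and $\E\|Y\|_4^4\le Cd_k^3$, so H\"older's inequality gives $\E\|Y\|_1\ge cd_k^{3/2}$. Now \eqref{block} follows from Jensen's inequality.

\emph{Proof of \eqref{block} for $a<b$ and $\theta=1$.} The fourth-order cumulants may reduce the variance in some directions, so we argue by duality. Put $d=d_k$, $P=\Lambda^{-1/2}Q_k$ and $x=PX$. Then $\dn x\le C\sqrt d$ and $\E\,x_0\otimes x_0\preceq CI$. Let $\Theta_T=r_TP\LT[Z]P$, so that $\|\Theta_T\|_{L^2}\le Cd$.

Cut every block into stretches of length $L\ge m$, each preceded by a gap of length $m$, and discard what is left over. For a stretch $z$ define
\[
O_z=\sum_{s,t\in z}\alpha_{s-t}\,x_s^{\le m}\otimes x_t^{\le m},\qquad\alpha_h=\frac{w(h/m)}{2\pi}\int_a^be^{-\im h\omega}d\omega .
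\]
By the Schur product theorem, the matrix $(\alpha_{s-t})$ lies between $0$ and $I$. The $O_z$ are therefore independent, non-negative and of rank at most $L$, with $\E O_z\preceq CLI$.

We have $\int_a^b\Tr(PFP)d\omega\ge2c_1d$ for some $c_1>0$. Given $\varepsilon>0$, we can choose first $m$ and then $L$, independently of $k$, such that for large $T$
\[
\E\Tr O_z\ge c_1Ld,\qquad\Big\|\Theta_T-(MN)^{-1/2}\sum_z(O_z-\E O_z)\Big\|_{L^2}\le\varepsilon d .
\]
The first inequality follows from \eqref{tail} and Assumption~\ref{A3}(b). For the second, Lemma~\ref{max} controls the change of the coefficients and of the process. By Lemma~\ref{mdep}, the omitted pairs contribute at most $C_md(1/L+L/N)^{1/2}$.

Let $Y_z$ be the spectral projection of $O_z$ for $[c_1d/2,\infty)$. Then
\[
\Tr Y_z\le L,\quad\E Y_z\preceq(CL/d)I,\quad\E\Tr(Y_zO_z)\ge c_1Ld/2,\quad\Tr(\E Y_z\,\E O_z)\le CL^2 .
\]
Put $Y_T=(MN)^{-1/2}\sum_z(Y_z-\E Y_z)$. The number of stretches lies between $MN/(3L)$ and $MN/L$. For small $\varepsilon$ and $d\ge d_0$, it follows that
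\[
\E\|Y_T\|_2^2\le1,\qquad\E Y_T^2\preceq(C/d)I,\qquad\E\Tr(\Theta_TY_T)\ge cd .
\]

Let $(\tilde\Theta,\tilde Y)$ be a centered Gaussian pair of self-adjoint matrices with the covariance of $(\Theta_T,Y_T)$. Then $\E\|\tilde Y\|_4^4\le C/d$. With $\kappa=K/\sqrt d$, inequality \eqref{clip} gives
\[
cd\le\E\Tr\{\tilde\Theta\chi_\kappa(\tilde Y)\}+\|\tilde\Theta\|_{L^2}\|\tilde Y-\chi_\kappa(\tilde Y)\|_{L^2}\le Kd^{-1/2}\,\E\|\tilde\Theta\|_1+Cd/K .
\]
A large constant $K$ yields $\E\|\tilde\Theta\|_1\ge cd^{3/2}$. By Lemma~\ref{fin}, the covariance of $\Theta_T$ converges to that of $P\mathbb WP$. Hence $\E\|P\mathbb WP\|_1\ge cd^{3/2}$, and \eqref{block} follows from $\|P\|_\infty^2\le2^{k+1}$.
\end{proof}

\section{Proofs of the remaining statements in Sections \ref{sec3} and \ref{sec4}}

\begin{proof}[Proof of Remark~\ref{size}]
Only $\theta<2$, $\theta\neq1$ needs an argument. Under (I) we have $d(\tau)=o(\tau^{-2\theta/3})$ as $\tau\to0$. For $\theta<3/2$ this follows from $\lambda_j=o(j^{-3/(2\theta)})$, and otherwise from $d(\tau)=o(1/\tau)$. With $\varepsilon\tau^{-2\theta/3}$ in place of $d(\tau)$, the integral defining $\varrho_\theta(n)$ equals $C\varepsilon^{3/2}n^{-1/2}$. The part of $\varrho_\theta(n)$ away from $\tau=0$ is $O(1/n)$. This proves the first claim. The others follow from $d(\tau)\asymp\min(\tau^{-1/s},\tau^{-1})$ by splitting the integral at $n^{-s}$ and at $1$.
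\end{proof}

\begin{proof}[Proof of Theorem~\ref{appl} and Remark~\ref{feas}]
Put $Y=\hat F(\eta)^{1/2}-F^{1/2}$. By \eqref{quad}, uniformly in $\eta$,
\[
\hat{\mathsf m}(\eta)-\mathsf m=\LT[\Tr(\hat F(\eta)-F)]-2\LT[\Tr(\Psi Y)]-\int\|\hat\Psi_\omega(\eta)-\Psi_\omega\|_2^2\,\mu(d\omega)+o(1/r_T).
\]
By Theorem~\ref{main} with scalar $\V$, the first two terms, multiplied by $r_T\eta^2$, converge jointly. Their sum has the limit $\sigma\eta\mathbb B(\eta)$.

The integral is at most $2\LT[\|Y\|_2^2]+o(r_T^{-2})$. For $\theta=1/2$ we have $F^{1/2}\D\Delta+(\D\Delta)F^{1/2}=\Delta$. Squaring $F^{1/2}+Y$ and inserting $Y=\D(\hat F-F)+\R$ therefore gives $Y^2=-(F^{1/2}\R+\R F^{1/2})$. Hence $\|Y\|_2^2\le C\|\R\|_1$, and the integral is negligible by Lemma~\ref{rem}. The pivotal limit follows from the continuous mapping theorem.

In the setting of Remark~\ref{feas}, formulas \eqref{res} and \eqref{pow} show that $F$ and $F^{1/2}$ have four continuous $u$-derivatives in $S_1$. The error in \eqref{quad} is thus $O(M^{-4})=O(T^{-1/2})$. Moreover, $r_T\asymp T^{5/16}$, $\beta_T=O(T^{-1/3})$ and $\varrho_{1/2}(n)=O(T^{-1/3}\log T)$. The blocks are disjoint because $MN=o(T)$.
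\end{proof}

\end{document}
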